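\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Let}{\mathcal{A}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\args}{\mathsf{arg}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\nxt}{\mathsf{next}}
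\newcommand{\chk}{\mathsf{check}}
\newcommand{\pump}{\mathsf{pump}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\suc}{\mathsf{succ}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Bisimilarity of Unguarded Context-Free Processes]
{Strong Bisimilarity of Unguarded Context-Free Processes is $\Sigma^1_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a classical theorem of Christensen, H\"uttel and Stirling, bisimilarity of
context-free processes is decidable, provided that recursion is guarded, i.e.\
that the grammar is in Greibach normal form. We show that this proviso cannot be
dropped: there is a fixed grammar in Chomsky normal form for which strong
bisimilarity is $\Sigma^1_1$-complete. No silent steps, empty process or
parallelism are involved. The same holds for prefix rewriting that replaces a
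single symbol by a word from a regular language, which removes the control
states from a result of Jan\v{c}ar and Srba. The proof represents the integers,
with successor and multiplication by constants, faithfully up to bisimilarity.
Faithfulness is established one binary digit at a time, by means of the
paperfolding sequence. Only one variable occurring in our processes is
unnormed. This is optimal: for normed grammars, guarded or not, bisimilarity is
decidable in exponential space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A context-free grammar can be read as a system of recursive process equations:
terminals become actions, alternatives become nondeterministic choice, and
concatenation becomes sequential composition. The resulting calculus is
\emph{basic process algebra (BPA)}, and its standard equivalence is strong
bisimilarity. Baeten, Bergstra and Klop~\cite{BBK93} discovered that, unlike
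language equivalence, bisimilarity is decidable for \emph{normed} grammars, in
which every variable can terminate. Christensen, H\"uttel and
Stirling~\cite{CHS95} then removed the normedness assumption. Both theorems
assume that recursion is \emph{guarded}: every production starts with an action,
that is, the grammar is in Greibach normal form.

For languages this assumption is harmless, because left recursion can be
eliminated. For processes it is a proper restriction. The usual operational rules
apply to unguarded equations just as well, but already $X=a+X\cdot Y$ allows $X$
to perform $a$ and continue as $Y^n$, for any $n$. Such infinite branching cannot
be reproduced by guarded equations. It also undermines both halves of the proof
in~\cite{CHS95}, which relies on finite branching to enumerate the non-bisimilar
pairs and to obtain a finite base for the bisimilar ones. One is thus left with
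the following question.

\begin{quote}
\emph{Is bisimilarity of context-free processes decidable when recursion need not
be guarded?}
\end{quote}

Unguarded recursion is customarily excluded by assumption (see
e.g.~\cite{BCL23}), and we know of no earlier answer. Here, we show that the
answer is negative, and that the problem is as hard as bisimilarity can be on any
computable transition system: it is $\Sigma^1_1$-complete, even for one fixed
grammar (Theorem~\ref{thm:main}). On the other hand, normed grammars admit a
decision procedure without guardedness (Theorem~\ref{thm:normed}). So either of
the two classical assumptions can be dropped, but not both, as summarized in
Figure~\ref{fig:square}.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
 & guarded & possibly unguarded\\\hline
normed & in \textsc{P}~\cite{HJM96} & in \textsc{ExpSpace} (Theorem~\ref{thm:normed})\\
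possibly unnormed & in 2-\textsc{ExpTime}~\cite{BCS95,Jan13} &
$\Sigma^1_1$-complete (Theorem~\ref{thm:main})
\end{tabular}
\caption{Strong bisimilarity of context-free processes.}
\label{fig:square}
\end{figure}

The obstacle to a lower bound is that a context-free process is a stack without a
control state. Once the top symbol is popped, nothing remembers what was going
on, so a process cannot traverse its stack in order to transform it. Our solution
has three ingredients.
\begin{itemize}
\item We let stack symbols denote affine maps, and stacks denote integers. An
integer is observed by counting down from it. Since the predecessor of $-4x-3$ is
$-4(x+1)$, one can count down from $-4x$ forever by only \emph{pushing} successor
symbols onto the stack for $x$. No traversal is needed.
\item Each integer displays a colour, which the process has to guess when it
counts down. Infinite branching makes wrong guesses harmless: every integer is
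given transitions to \emph{all} wrongly guessed stacks, which we call
\emph{decoys}.
\item The decoys threaten to make too many integers bisimilar. Exposing a decoy
requires telling integers apart, and telling integers apart requires exposing
decoys. With colours taken from the paperfolding sequence, this circle is
well-founded: if integers can be told apart modulo $2^k$, then enough decoys are
exposed to tell them apart modulo~$2^{k+1}$.
\end{itemize}
The outcome is a faithful representation of the integers
(Theorem~\ref{thm:faithful}), in which multiplication by a constant is a single
push. Counter machines are then easy to encode.

\smallskip
\noindent\textbf{Related work.}
In the guarded case, bisimilarity is in 2-\textsc{ExpTime}~\cite{BCS95,Jan13} and
\textsc{ExpTime}-hard~\cite{Kie13}, and S\'enizergues~\cite{Sen05} extended
decidability to all equational graphs of finite out-degree. The closest work to
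ours is that of Jan\v{c}ar and Srba~\cite{JS08} on prefix rewrite systems with
regular languages in the rules. For rules $w\tr{a}R$, with $w$ a word and $R$ a
regular language, they show that bisimilarity is undecidable, and in general
$\Sigma^1_1$-complete. Their reductions keep a control state at the head of the
word, and hence need left-hand sides of length greater than one. Unguarded
grammars correspond precisely to left-hand sides of length one
(Proposition~\ref{prop:regular}). We make use of their \emph{Defender's forcing}
technique, in which both processes are given common successors so that only one
move is worth playing; it underlies both our decoys and the rules in
Section~\ref{sec:comp}. The facts about the paperfolding sequence that we need are
elementary and of a familiar kind~\cite{AS03}, and the coding of counters by
prime powers is Minsky's~\cite{Min67}. The decision procedure for normed grammars
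adapts the classical unique decomposition method~\cite{Cau90,HJM96}. Silent steps
and the empty process~\cite{BCL23} are other sources of large branching in BPA.
Our results neither use nor concern them.

\smallskip
\noindent\textbf{Plan of the paper.}
After the preliminaries, we rephrase unguarded grammars as rewrite systems with
regular right-hand sides in Section~\ref{sec:regular}, and settle the normed case
in Section~\ref{sec:normed}. Section~\ref{sec:int} contains the main
construction, the representation of the integers. In Section~\ref{sec:comp} we
build computations on top of it and derive the main theorem.

\section{Preliminaries}\label{sec:prelim}

A relation $\mathcal{R}$ on the states of a labelled transition system is a
\emph{bisimulation} if for every pair in $\mathcal{R}$, each transition of either
component can be answered by an equally labelled transition of the other one, so
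that the resulting pair is again in $\mathcal{R}$. \emph{(Strong) bisimilarity}
$\sim$ is the greatest bisimulation. It is an equivalence relation.

A \emph{grammar} consists of finite sets $V$ of variables and $\Act$ of actions,
and finitely many productions of the forms $X\to a\alpha$ and $X\to Y\alpha$,
where $X,Y\in V$, $a\in\Act$ and $\alpha\in V^*$. It is \emph{guarded} if there
are no productions of the second form. It is in \emph{Chomsky normal form} if all
productions have the form $X\to a$ or $X\to YZ$. In BPA notation, the productions
for $X$ are the summands of the equation that defines $X$. The \emph{processes}
are the words in $V^*$, the empty word $\eps$ being the terminated process, and
their transitions are the least relation closed under the usual rules:
\[
\frac{X\to a\alpha}{X\tr{a}\alpha}\qquad\qquad
\frac{X\to Y\alpha\qquad Y\tr{a}\beta}{X\tr{a}\beta\alpha}\qquad\qquad
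\frac{X\tr{a}\alpha}{X\gamma\tr{a}\alpha\gamma}
\]
The \emph{norm} $\norm{\alpha}$ is the length of a shortest path from $\alpha$ to
$\eps$, and $\alpha$ is \emph{normed} if there is such a path. A grammar is
normed if all its variables are.

A set is $\Sigma^1_1$ if it is defined by an existential set quantifier followed
by an arithmetical formula. We need the following standard
facts~\cite[Ch.~16]{Rog67}. There is a decidable predicate $\rho$ such that
\begin{equation}\label{eq:kleene}
T=\bigl\{n\in\N\mid \exists h\colon\N\to\N.\ \forall k.\
\rho(n,\langle h(0),\dots,h(k-1)\rangle)\bigr\}
\end{equation}
is $\Sigma^1_1$-complete under many-one reductions, and no $\Sigma^1_1$-complete
set is hyperarithmetical.

\section{Unguarded Recursion and Regular Systems}\label{sec:regular}

We begin by making explicit what left recursion adds.

\begin{example}
With the productions $X\to a$, $X\to XY$ and $Y\to b$ we have $X\tr{a}Y^n$ for
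all $n\ge0$. These successors are pairwise non-bisimilar, so $X$ is not bisimilar
to any process of a guarded grammar.
\end{example}

\begin{definition}[Regular System]
A \emph{regular system} consists of finite sets $V$ and $\Act$, and of regular
languages $R(X,a)\subseteq V^*$ for $X\in V$ and $a\in\Act$, given by
nondeterministic finite automata without $\eps$-edges. Its transitions are
$X\gamma\tr{a}\alpha\gamma$ for $\alpha\in R(X,a)$ and $\gamma\in V^*$.
\end{definition}

Norms are defined as for grammars. We specify regular systems by rules
$X\tr{a}R$, with the understanding that $R(X,a)$ is the union of all such $R$.

\begin{proposition}\label{prop:regular}
\leavevmode
\begin{enumerate}
\item From a grammar one can compute in polynomial time a regular system with the
same variables and transitions.
\item From a regular system with variables $V$ one can compute a grammar in
Chomsky normal form whose variables include $V$, and in which the words of $V^*$
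have the same transitions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $X\tr{a}\alpha$ iff there are productions $X_{i-1}\to X_i\beta_i$ for
$1\le i\le n$ and $X_n\to a\beta$, with $n\geq 0$, such that $X_0=X$ and
$\alpha=\beta\beta_n\cdots\beta_1$. These words are accepted by the following
automaton with word-labelled edges. Its states are the variables and a new
initial state, and $X$ is accepting. A production $Y\to a\beta$ gives an edge
labelled $\beta$ from the initial state to $Y$, and a production $Y\to Y'\beta$
gives an edge labelled $\beta$ from $Y'$ to $Y$.

(2) Take automata with disjoint sets of states for the languages $R(X,a)$, and
add their states as new variables. For the automaton of $R(X,a)$, add the
production $q\to a$ for each initial state $q$, and $q\to pY$ for each edge from
$p$ to $q$ labelled $Y$. The transitions of $q$ are then the $q\tr{a}\alpha$ such
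that $\alpha$ labels a path from an initial state to $q$. Finally, give $X$ the
right-hand sides of all accepting states of its automata.
\end{proof}

From now on we work with regular systems. We use the following fact without
further mention.

\begin{lemma}
In a regular system, $\alpha\sim\beta$ implies $\gamma\alpha\sim\gamma\beta$.
\end{lemma}

\begin{proof}
The pairs $(\gamma\alpha,\gamma\beta)$ with $\alpha\sim\beta$ form a
bisimulation: if $\gamma\neq\eps$, then both components have the same moves,
which only affect $\gamma$.
\end{proof}

\section{Normed Systems}\label{sec:normed}

In a normed system infinite branching does no harm, because the classical
decomposition arguments do not depend on finite branching. We go through them to
make this evident. In this section all variables are normed. Then $\eps$ is the
only process without transitions, so bisimilar processes have equal norms.
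Moreover, $\norm{\alpha\beta}=\norm{\alpha}+\norm{\beta}$.

\begin{lemma}\label{lem:cancel}
In a normed regular system,
\begin{enumerate}
\item $\alpha\sim\beta$ iff $\alpha\gamma\sim\beta\gamma$;
\item if $X\alpha\sim Y\beta$ and $\norm{X}\le\norm{Y}$, then $Y\sim X\gamma$ and
$\alpha\sim\gamma\beta$ for some $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either side implies $\norm{\alpha}=\norm{\beta}$, so $\alpha$ and $\beta$ are
both empty or both nonempty. It follows that
$\{(\alpha\gamma,\beta\gamma)\mid\alpha\sim\beta\}$ and
$\{(\alpha,\beta)\mid\alpha\gamma\sim\beta\gamma\}$ are bisimulations, where
$\gamma$ ranges over all words.

(2) There is a path of length $\norm{X}$ from $X\alpha$ to $\alpha$. Since
$\norm{X}\le\norm{Y}$, a matching path from $Y\beta$ ends in a word of the form
$\gamma\beta$. Thus $\alpha\sim\gamma\beta$ and
$X\gamma\beta\sim X\alpha\sim Y\beta$, and we conclude by~(1).
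\end{proof}

\begin{theorem}\label{thm:normed}
Bisimilarity is decidable in exponential space for normed regular systems, and
hence for normed grammars, guarded or not.
\end{theorem}

\begin{proof}
Call a monoid morphism $h\colon V^*\to V^*$ \emph{admissible} if every $h(X)$ is
nonempty and, writing $h(X)=Y\delta$ with $Y\in V$,
\begin{equation}\label{eq:adm}
h(R(X,a))=h(R(Y,a))\,\delta\qquad\text{for all }a\in\Act.
\end{equation}
In that case, if $h(\alpha)=Y\theta$, then the image under $h$ of the set of
$a$-successors of $\alpha$ is $h(R(Y,a))\,\theta$, which depends only on
$h(\alpha)$. Also, $h(\alpha)=\eps$ only for $\alpha=\eps$. So the kernel of an
admissible morphism is a bisimulation.

We show that $\sim$ is such a kernel. Order $V$ linearly, by nondecreasing norm.
Call a variable \emph{prime} if it is not bisimilar to a word of smaller
variables. Since $\sim$ is a congruence, induction along the order gives a word
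of primes $h(X)\sim X$ for each $X$, with $h(X)=X$ for prime $X$. Bisimilar words
of primes are equal. Indeed, let $X\alpha\sim Y\beta$ be such words, with
$X\le Y$, and take $\gamma$ as in Lemma~\ref{lem:cancel}(2). As
$\norm{\gamma}<\norm{Y}$ and $Y$ is prime, we have $X=Y$. Then $\gamma=\eps$ and
$\alpha\sim\beta$, and we continue by induction. Consequently $\alpha\sim\beta$
iff $h(\alpha)=h(\beta)$. Now~\eqref{eq:adm} follows from $X\sim Y\delta$ and
$h(\delta)=\delta$.

Let $s\ge2$ bound the numbers of states of the given automata. The norm of $X$ is
one more than the least norm of a word in some $R(X,a)$. This minimum is attained
by a word of length less than $s$ that consists of variables of smaller norm. By
induction, the $i$-th variable has norm at most $s^i$, so that
$|h(X)|\le\norm{X}\le s^{|V|}$. To decide $\alpha\sim\beta$, we enumerate all
morphisms within this bound and look for an admissible one with
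$h(\alpha)=h(\beta)$. Each condition~\eqref{eq:adm} is an equivalence test for
two automata of exponential size, which takes exponential space.
\end{proof}

\section{Representing the Integers}\label{sec:int}

We now allow one unnormed variable, and construct a regular system that contains
a copy of the integers. We first fix the colours by which integers are observed.

For $x\neq0$, write $x=2^{\nu(x)}x'$ with $x'$ odd, and let $\sigma(x)\in\{1,3\}$
be the residue of $x'$ modulo~$4$. Let $\sigma(0)=1$. On positive integers,
$\sigma$ is the regular paperfolding sequence. The \emph{colour} of $x\in\Z$ is
\[
t(x)=(x\bmod 2,\ \sigma(x))\ \in\ L=\{0,1\}\times\{1,3\}.
\]

\begin{lemma}\label{lem:colour}
Let $x,y\in\Z$ and $k\ge1$.
\begin{enumerate}
\item If $x\equiv y\pmod{2^k}$ and $t(x)\ne t(y)$, then $2^{k-1}$ divides $x$ and
$y$.
\item If $\nu(x)=k-1$ and $y\equiv x+2^k\pmod{2^{k+1}}$, then $t(x)\neq t(y)$.
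\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\nu(x)=\nu(y)\le k-2$. Then $x$ and $y$ have the same parity, and
their odd parts agree modulo~$4$. (2) We have $\nu(y)=k-1$, and the odd parts of
$x$ and $y$ differ by $2$ modulo~$4$.
\end{proof}

Fix a finite set $M$ of positive multiples of $4$ with $4\in M$. Let $F$ consist
of the maps
\[
\suc(x)=x+1,\qquad\qquad f_{m,d}(x)=-mx-d\qquad(m\in M,\ 0\le d<m).
\]
A \emph{letter} is a pair $X=(f,\ell)\in\Let=F\times L$. We put $\col(X)=\ell$ and
\[
\dom X=\{x\in\Z\mid t(f(x))=\ell\},
\]
and abbreviate $Z^\ell=(\suc,\ell)$ and $A^\ell_{m,d}=(f_{m,d},\ell)$. The
variables of our system are the letters and one more symbol $O$, with
$\col(O)=t(0)$.

\begin{definition}[Numerals]
A \emph{numeral} is a word in $\Let^*O$. Its \emph{value} is defined by
$\val(O)=0$ and $\val((f,\ell)\,w)=f(\val w)$. The numeral $O$ is \emph{correct},
and $Xw$ is correct if $w$ is correct and $\val w\in\dom X$. A numeral is
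\emph{normal} if it is correct and all its letters have the form $A^\ell_{4,d}$.
We write $N$ for the set of normal numerals, and for $Y\in\Let$ we put
\[
N_Y=\{g\in N\mid \val g\in\dom Y\}.
\]
\end{definition}

Thus, in a correct numeral every symbol carries the colour of the value of the
suffix that starts with it. If $q$ is correct and $u\in\Let^*$, then the
correctness and the value of $uq$ depend only on $u$ and $\val q$.

Normal numerals are essentially expansions in base $-4$, and every integer $x$
has one. Indeed, $x=f_{4,d}(q)$ for $q=-\lceil x/4\rceil$ and some $0\le d<4$.
Here $|q|<|x|$ if $|x|\ge2$, while $x=1$ gives $q=-1$ and $x=-1$ gives $q=0$. We
write $\num{x}$ for the normal numeral of value $x$ computed in this way, with
$\num{0}=O$.

\begin{definition}[Decoys]
A \emph{decoy} is an \emph{incorrect} numeral of one of the forms
\[
A^\ell_{m,d}\;g\qquad\text{or}\qquad A^\ell_{m,0}\,Z^{\ell'}g,\qquad
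\text{where }g\in N.
\]
We write $J$ for the set of decoys.
\end{definition}

\begin{lemma}\label{lem:regular}
The languages $N$, $N_Y$ and $J$ are regular.
\end{lemma}

\begin{proof}
Let $W$ be the set of all numerals, correct or not, whose letters have the form
$A^\ell_{4,d}$. We claim that for all $p,r\in\Z$ and $\ell\in L$ the language
\begin{equation}\label{eq:auto}
\{w\in W\mid t(p\cdot\val w+r)=\ell\}
\end{equation}
is regular. It suffices to show that the function $x\mapsto t(px+r)$ generates a
finite set of functions under precomposition with the maps $f_{4,d}$. These
functions are then the states of a deterministic automaton, which moves from
$\varphi$ to $\varphi\circ f_{4,d}$ on any letter $(f_{4,d},\ell')$, and accepts
on $O$ if $\varphi(0)=\ell$.

We treat the two components of $t$ separately. The functions
$\Z\to\{0,1,3\}$ that depend only on the parity of the argument form a finite set
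closed under precomposition with the $f_{4,d}$, and this set contains the first
component. For the second one, let $\psi_{p,r}(x)=\sigma(px+r)$, so that
\[
\psi_{p,r}(f_{4,d}(x))=\sigma(-4px+r-pd).
\]
If $r-pd$ is not divisible by $4$, the right-hand side is determined by the
argument of $\sigma$ modulo~$8$, and hence by the parity of $x$. If $r-pd=4r'$,
then it equals $\psi_{-p,r'}(x)$, because $\sigma(4y)=\sigma(y)$, and we have
$|r'|\le\max(|p|,|r|)$. So only finitely many functions arise, which proves the
claim.

Now $N$ consists of the words in $W$ that have no suffix $A^\ell_{4,d}\,w$ with
$t(-4\val w-d)\ne\ell$, and is therefore regular. As the maps in $F$ are affine,
$N_Y$ is the intersection of $N$ with a language~\eqref{eq:auto}. Likewise, $J$
is a finite union of languages $uG$, where $u\in\Let^*$ and $G$ is a Boolean
combination of $N$ and languages~\eqref{eq:auto}.
\end{proof}

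To count down, we use the identities $f_{m,d}(x)-1=f_{m,d+1}(x)$ for $d<m-1$, and
$f_{m,m-1}(x)-1=f_{m,0}(x+1)$. They determine the next word up to its colours,
and we allow all colours:
\begin{align*}
B(O)&=\{\num{-1}\}, &
B(A^\ell_{m,d})&=\{A^{\ell'}_{m,d+1}\mid\ell'\in L\}\qquad(d<m-1),\\
B(Z^\ell)&=\{\eps\}, &
B(A^\ell_{m,m-1})&=\{A^{\ell'}_{m,0}\,Z^{\ell''}\mid\ell',\ell''\in L\}.
\end{align*}
The regular system $\mathcal{S}_M$ has as its actions the colours, the action
$\dec$, and an action $\args_Y$ for each letter $Y$. Its rules are given in
Figure~\ref{fig:int}. The action $\args_Y$ checks the argument of $Y$: every
numeral can move by $\args_Y$ to the legitimate arguments of $Y$, and a numeral
$Yw$ can also move to its actual argument $w$.

\begin{figure}[t]
\[
X\tr{\col(X)}\{O\}\qquad\quad
X\tr{\dec}B(X)\cup J\qquad\quad
X\tr{\args_Y}N_Y\qquad\quad
Y\tr{\args_Y}\{\eps\}
\]
\caption{The rules of $\mathcal{S}_M$, for all $X\in\Let\cup\{O\}$ and $Y\in\Let$.}
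\label{fig:int}
\end{figure}

Every letter is normed, by the last rule. Every right-hand side for $O$ contains
$O$, so $O$ is unnormed, and relating each word $\alpha O\beta$ to the words
$\alpha O\beta'$ gives a bisimulation. \emph{We therefore delete everything after
the first $O$ in a word}, both here and in Section~\ref{sec:comp}. With this
convention, the successors of numerals are numerals. A rule whose right-hand side
is a numeral replaces the entire stack.

\begin{example}
We have $\num{-1}=A^{t(-1)}_{4,1}O$ and $\num{1}=A^{t(1)}_{4,3}\,\num{-1}$. The
$\dec$-successors of $\num{1}$ are the decoys and the sixteen numerals
$A^{\ell'}_{4,0}Z^{\ell''}\num{-1}$, all of value $0$. The one with
$\ell'=\ell''=t(0)$ is correct, and the other fifteen are decoys anyway. So
counting down makes this numeral longer, but we will see that the correct
successor is bisimilar to $O$.
\end{example}

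\begin{lemma}\label{lem:succ}
Let $w$ be a correct numeral of value $x$, and let $Y\in\Let$.
\begin{enumerate}
\item The only transition of $w$ labelled by a colour is $w\tr{t(x)}O$.
\item The $\args_Y$-successors of $w$ include $N_Y$. All of them are correct
numerals with values in $\dom Y$.
\item The $\dec$-successors of $w$ include $J$ and a correct numeral of value
$x-1$. Each of them is either correct of value $x-1$, or has the form $uq$, where
$q$ is a correct numeral of some value $y$ and $u\,\num{y}\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is immediate. In~(2), the only possible successor outside $N_Y$ is
$q$, when $w=Yq$. Then $q$ is correct and $\val q\in\dom Y$, since $w$ is correct.

For~(3), the decoys themselves have the second form. If $w=O$ or $w=Z^\ell q$,
then the remaining successor is $\num{-1}$ or $q$, respectively, which is correct
of value $x-1$. If $w=A^\ell_{m,d}\,q$, then the remaining successors are the $uq$
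with $u\in B(A^\ell_{m,d})$. They all have value $x-1$, and exactly one choice of
colours in $u$ gives a correct numeral. For any other choice, $u\,\num{y}$ with
$y=\val q$ is incorrect as well, and hence a decoy.
\end{proof}

\begin{proposition}\label{prop:sound}
Correct numerals of equal value are bisimilar.
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ consist of the pairs $(uq,uq')$, where $u\in\Let^*$ and $q,q'$
are correct numerals of equal value. This relation is symmetric, and it contains
the identity on numerals (take $q=q'=O$). We show that it is a bisimulation.

If $u\ne\eps$, we answer a move by applying the same right-hand side to the other
component. This right-hand side is either a numeral, and then the two results
coincide, or a word in $\Let^*$, and then they are again related.

If $u=\eps$, we use Lemma~\ref{lem:succ}. Let $x$ be the common value. Colour
moves coincide. An $\args_Y$-move to a correct numeral of value $y\in\dom Y$ is
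answered by the move to $\num{y}\in N_Y$. A $\dec$-move to a correct numeral of
value $x-1$ is answered by a move of the same kind. Any other $\dec$-move leads to
some $u'q''$ with $q''$ correct of value $y$ and $u'\num{y}\in J$, and is answered
by the move to $u'\num{y}$.
\end{proof}

\begin{lemma}\label{lem:inspect}
Let $X=(f,\ell)$ be a letter and $w$ a numeral. If $Xw\sim\num{x}$, then there is
$z\in\dom X$ such that $w\sim\num{z}$ and $\num{x}\sim\num{f(z)}$.
\end{lemma}

\begin{proof}
The move $Xw\tr{\args_X}w$ must be answered by $\num{x}$. By
Lemma~\ref{lem:succ}(2) and Proposition~\ref{prop:sound}, $w\sim\num{z}$ for some
$z\in\dom X$. Hence $\num{x}\sim Xw\sim X\num{z}$, and $X\num{z}$ is correct of
value $f(z)$.
\end{proof}

The key property of $\mathcal{S}_M$ is the converse of
Proposition~\ref{prop:sound}.

\begin{theorem}[Faithfulness]\label{thm:faithful}
If $\num{x}\sim\num{y}$, then $x=y$.
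\end{theorem}

\begin{proof}
Write $x\approx y$ for $\num{x}\sim\num{y}$, and call $x$ \emph{masked} if
$\num{x}$ is bisimilar to a decoy. By Lemma~\ref{lem:succ}(1), $x\approx y$
implies $t(x)=t(y)$. Moreover,
\begin{equation}\label{eq:down}
\text{if $x\approx y$ and $x-1$ is not masked, then $x-1\approx y-1$.}
\end{equation}
Indeed, $\num{x}$ has a $\dec$-move to a numeral bisimilar to $\num{x-1}$. By
Lemma~\ref{lem:succ}(3) and Proposition~\ref{prop:sound}, the answer of $\num{y}$
is bisimilar either to $\num{y-1}$ or to a decoy, and the latter is excluded.

We prove by induction on $k\ge1$ that
\begin{equation}\tag{$H_k$}
x\approx y\quad\text{implies}\quad x\equiv y\pmod{2^k},
\end{equation}
which yields the theorem. Colours determine parity, so $(H_1)$ holds. Assuming
$(H_k)$, we establish the following claims in turn.
\begin{enumerate}
\item If $x$ is masked, then $x\approx x'$ for some multiple $x'$ of $2^{k+1}$.
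\item If $x\approx y$ and $2^k$ divides $x$, then $x\equiv y\pmod{2^{k+1}}$.
\item Every masked integer is a multiple of $2^{k+1}$.
\item $(H_{k+1})$ holds.
\end{enumerate}

\smallskip\noindent(1)
Suppose first that $\num{x}\sim Ag$, where $A=(f,\ell)$ with $f=f_{m,d}$, and
$g\in N$ has value $y\notin\dom A$. By Lemma~\ref{lem:inspect}, there is
$z\in\dom A$ with $y\approx z$ and $x\approx f(z)$. By $(H_k)$, and because $4$
divides $m$, we have $f(y)\equiv f(z)\pmod{2^{k+2}}$. But $t(f(z))=\ell$ and
$t(f(y))\neq\ell$. By Lemma~\ref{lem:colour}(1), $2^{k+1}$ divides $f(z)$, and we
take $x'=f(z)$.

Suppose next that $\num{x}$ is bisimilar to a decoy $A^\ell_{m,0}Z^{\ell'}g$,
where $g\in N$ has value $y$. If $Z^{\ell'}g$ is correct, then this decoy is
bisimilar to the decoy $A^\ell_{m,0}\,\num{y+1}$, and the first case applies. So
let $t(y+1)\ne\ell'$. By Lemma~\ref{lem:inspect}, there is $z$ with
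$Z^{\ell'}g\sim\num{z}$ and $x\approx-mz$. By the same lemma, there is $y'$ with
$t(y'+1)=\ell'$, $y\approx y'$ and $z\approx y'+1$. By $(H_k)$,
\[
y+1\equiv y'+1\equiv z\pmod{2^k}.
\]
As $y+1$ and $y'+1$ have different colours, Lemma~\ref{lem:colour}(1) shows that
$2^{k-1}$ divides $y'+1$, and hence $z$. Thus $2^{k+1}$ divides $x'=-mz$.

\smallskip\noindent(2)
Otherwise, $y\equiv x+2^k\pmod{2^{k+1}}$ by $(H_k)$. By~(1) and $(H_k)$, all
masked integers are multiples of $2^k$, so none of $x-1,\dots,x-2^{k-1}$ is
masked. Applying~\eqref{eq:down} repeatedly, we obtain
$x-2^{k-1}\approx y-2^{k-1}$. Since $\nu(x-2^{k-1})=k-1$, these two integers have
different colours by Lemma~\ref{lem:colour}(2), a contradiction.

\smallskip\noindent(3)
For masked $x$, take $x'$ as in~(1), and apply~(2) to $x'\approx x$.

\smallskip\noindent(4)
If $(H_{k+1})$ fails, then by $(H_k)$ there are $x\approx y$ with
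$y\equiv x+2^k\pmod{2^{k+1}}$. At least one of $x-1$ and $y-1$ is not a multiple
of $2^{k+1}$, and hence by~(3) is not masked. By~\eqref{eq:down}, with the roles
of $x$ and $y$ exchanged if necessary, $x-1\approx y-1$. The new pair has the same
difference, so we can repeat this until the first component is a multiple of
$2^k$. This contradicts~(2).
\end{proof}

\begin{corollary}\label{cor:exact}
A numeral is bisimilar to $\num{x}$ iff it is correct and has value $x$.
\end{corollary}

\begin{proof}
Sufficiency is Proposition~\ref{prop:sound}. We prove necessity by induction on
the numeral. For $O=\num{0}$ it is Theorem~\ref{thm:faithful}. If
$Xw\sim\num{x}$ with $X=(f,\ell)$, take $z$ as in Lemma~\ref{lem:inspect}. By
induction, $w$ is correct of value $z\in\dom X$. So $Xw$ is correct of value
$f(z)$, and $f(z)=x$ by Theorem~\ref{thm:faithful}.
\end{proof}

\begin{example}
If $12\in M$, then $A^{t(-12x)}_{12,0}\,\num{x}\sim A^{t(-4y)}_{4,0}\,\num{y}$ iff
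$y=3x$. Thus, pushing one letter onto each of two stacks reduces a multiplicative
relation between them to bisimilarity.
\end{example}

\section{Representing Computations}\label{sec:comp}

We proceed to run programs on the integers of $\mathcal{S}_M$. They have a single
register, and may choose among infinitely many successors.

\begin{definition}[Affine Program]
An \emph{affine program} over $M$ is a finite directed multigraph whose nodes are
called \emph{locations}, and whose edges are labelled by $\id$, $\pump$, $f$ or
$f^{-1}$, where $f\in F$. Each location is either \emph{backward}, and then all
edges leaving it have labels of the form $f^{-1}$, or \emph{forward}, and then
none has. An edge from $s$ to $s'$ allows the \emph{steps} $(s,x)\to(s',y)$, with
$x,y\in\Z$, such that
\[
y=x\ \ (\id),\qquad y\in\{(-4)^jx\mid j\ge0\}\ \ (\pump),\qquad
y=f(x)\ \ (f),\qquad x=f(y)\ \ (f^{-1}).
\]
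A \emph{run} is a sequence of consecutive steps.
\end{definition}

The separation of forward and backward locations is no restriction, since an
$\id$-edge and a fresh location can be inserted in front of every $f^{-1}$-edge.

\begin{lemma}\label{lem:program}
There are a set $M$, an affine program over $M$ and a location $s_0$, such that
for all $n\in\N$ there is an infinite run from $(s_0,3^n)$ iff $n$ belongs to the
set $T$ in~\eqref{eq:kleene}.
\end{lemma}

\begin{proof}
Consider nondeterministic counter machines with four kinds of instructions:
increment a counter; decrement a counter, blocking if it is zero; test a counter
for zero, blocking if it is not; and \emph{guess}, which adds an arbitrary natural
number to a counter. Counter machines compute all computable
functions~\cite{Min67}. So there is a machine that starts with $n$ in its first
counter and zero in the others, maintains the code of an initially empty sequence
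$\pi$, and repeats the following: evaluate $\rho(n,\pi)$ by a terminating
subroutine; block if it is false; otherwise guess a number and append it to $\pi$.
This machine has an infinite run iff $n\in T$.

Let it have counters $c_1,\dots,c_r$. Choose distinct odd primes
$p_1=3,p_2,\dots,p_r$, and let $M=\{4,4p_1,\dots,4p_r\}$. The counter values are
represented by any register value
\[
x=(-4)^j\,p_1^{c_1}\cdots p_r^{c_r}\qquad(j\ge0).
\]
We replace each instruction on $c_i$ as follows, where $p=p_i$, and sequences of
labels stand for paths through fresh locations.
\begin{itemize}
\item An increment becomes $f_{4p,0},\ f_{4,0}^{-1}$. This turns $x$ into $px$.
\item A decrement becomes $f_{4,0},\ f_{4p,0}^{-1}$. This can be completed iff $p$
divides $x$, and turns $x$ into $x/p$.
\item A zero test becomes a choice, over $0<d<p$, of the paths
$f_{4,0},\ f_{4p,4d}^{-1},\ f_{4p,4d},\ f_{4,0}^{-1}$. Such a path can be
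completed iff $x\equiv d\pmod p$, and it leaves $x$ unchanged.
\item A guess becomes $\pump$, followed by a loop that may be left before any
round. A round consists of $f_{4,0}^{-1}$ followed by the path for an increment.
It can be completed iff $j>0$, and it decreases $j$ and increases $c_i$ by one.
Thus any number can be added to $c_i$, but the loop cannot run forever.
\end{itemize}
Within each replacement all runs are finite, and the completed ones have exactly
the effects of the instruction on the counters. So, with $s_0$ the initial
location, the program has an infinite run from $(s_0,3^n)$ iff the machine has one
on input $n$.
\end{proof}

Given an affine program over $M$, we extend $\mathcal{S}_M$ by a variable $C$ and
by variables $P_s$, $Q_s$ and $D_{s,X}$, for all locations $s$ and all
$X\in\Let\cup\{O\}$. The new actions are $\step$, $\nxt$, $\chk$ and the locations
themselves. To the labels of forward edges we assign the regular languages
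\[
U_{\id}=\{\eps\},\qquad U_f=\{(f,\ell)\mid\ell\in L\},\qquad
U_{\pump}=(U_{f_{4,0}})^*.
\]
If $w$ is a correct numeral of value $x$, then the values of the correct numerals
in $U_\lambda w$ are exactly the $y$ that an edge labelled $\lambda$ allows from
$x$. Let $K=\bigcup_s P_sN$, and define a language $\Ch(s)$ of \emph{choices} and a
word $E_s$ for every location $s$:
\begin{align*}
\Ch(s)&=\bigcup_{s\tr{\lambda}s'}D_{s',O}\;U_\lambda, & E_s&=CO &&
\text{if $s$ is forward,}\\
\Ch(s)&=\bigcup_{s\tr{f^{-1}}s'}\ \bigcup_{\ell\in L}D_{s',(f,\ell)}\;N, &
E_s&=C && \text{if $s$ is backward.}
\end{align*}
The new rules are given in Figure~\ref{fig:comp}. They do not affect the
transitions of numerals, so the results of Section~\ref{sec:int} remain valid. All
new variables are normed.

\begin{figure}[t]
\begin{align*}
P_s&\tr{s}\{\eps\} & P_s&\tr{\step}\Ch(s)\cup\{E_s\} &
C&\tr{\nxt}K & C&\tr{\chk}\{\eps\}\\
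Q_s&\tr{s}\{\eps\} & Q_s&\tr{\step}\Ch(s) &
D_{s,X}&\tr{\nxt}K\cup\{Q_s\} & D_{s,X}&\tr{\chk}\{X\}
\end{align*}
\caption{The rules for an affine program.}
\label{fig:comp}
\end{figure}

The only difference between $P_s$ and $Q_s$ is the move to $E_s$, and answering
it amounts to choosing a step of the program. A forward step is pushed onto the
current numeral. For a backward step, a new numeral is guessed, and the action
$\chk$ compares it with the old one.

\begin{proposition}\label{prop:run}
$P_s\,\num{x}\sim Q_s\,\num{x}$ iff the program has an infinite run from $(s,x)$.
\end{proposition}

\begin{proof}
($\Rightarrow$) It suffices to find a step $(s,x)\to(s',y)$ with
$P_{s'}\num{y}\sim Q_{s'}\num{y}$. The move $P_s\num{x}\tr{\step}E_s\num{x}$ leads
to $CO$ if $s$ is forward, and to $C\num{x}$ if $s$ is backward. It is answered by
a move to a bisimilar process $D_{s',X}\,w$, where $w$ is a numeral. The move
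$D_{s',X}\,w\tr{\nxt}Q_{s'}w$ is in turn answered by a move to some $P_{s''}g$ with
$g\in N$. From $Q_{s'}w\sim P_{s''}g$ and the action $s'$ we obtain $s''=s'$ and
$w\sim g$. By Corollary~\ref{cor:exact}, $w$ is correct of value $y=\val g$, and
\[
P_{s'}\num{y}\sim P_{s'}g\sim Q_{s'}w\sim Q_{s'}\num{y}.
\]
It remains to see that $(s,x)\to(s',y)$ is a step. If $s$ is forward, then
$w\in U_\lambda\num{x}$ for an edge from $s$ to $s'$ labelled $\lambda$, and we are
done since $w$ is correct. If $s$ is backward, then $X=(f,\ell)$ for an edge from
$s$ to $s'$ labelled $f^{-1}$. The action $\chk$ yields $\num{x}\sim Xw$, and hence
$x=f(y)$ by Corollary~\ref{cor:exact}.

($\Leftarrow$) Let $I$ be the set of all $(s,x)$ from which there is an infinite
run. Let $\mathcal{R}$ be the union of $\sim$ with the following pairs, where $w$
and $w'$ range over correct numerals:
\begin{enumerate}
\item $(P_sw,\ Q_sw')$, if $\val w=\val w'$ and $(s,\val w)\in I$;
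\item $(Cw,\ D_{s,X}w')$, if $w\sim Xw'$ and $(s,\val w')\in I$.
\end{enumerate}
We show that $\mathcal{R}$ is a bisimulation.

Consider a pair~(1), with common value $x$. Then $w\sim w'$ by
Proposition~\ref{prop:sound}. So the moves labelled $s$, and the $\step$-moves by
words in $\Ch(s)$, are answered by the same rule, which gives bisimilar processes.
To answer the move to $E_sw$, pick a step $(s,x)\to(s',y)$ with $(s',y)\in I$. If
$s$ is forward and the edge is labelled $\lambda$, choose $u\in U_\lambda$ such that
$uw'$ is correct of value $y$, and move to $D_{s',O}\,uw'$. The resulting pair
$(CO,\ D_{s',O}\,uw')$ is of type~(2), because $Ouw'$ is identified with $O$. If $s$
is backward and the edge is labelled $f^{-1}$, let $X=(f,t(x))$ and move to
$D_{s',X}\,\num{y}$. Since $X\num{y}$ is correct of value $x$, we have
$w\sim X\num{y}$, and the pair $(Cw,\ D_{s',X}\,\num{y})$ is of type~(2).

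Consider a pair~(2). The $\chk$-moves lead to $w\sim Xw'$. The $\nxt$-moves into
$K$ are available on both sides, with identical results. The remaining move leads
to $Q_sw'$, and is answered by the move to $P_s\num{y}\in K$, where $y=\val w'$.
This gives a pair of type~(1).
\end{proof}

\begin{theorem}\label{thm:main}
Strong bisimilarity is $\Sigma^1_1$-complete for grammars and for regular
systems. Moreover, it is $\Sigma^1_1$-complete on the processes of
\begin{enumerate}
\item one fixed regular system with exactly one unnormed variable, and
\item one fixed grammar in Chomsky normal form.
\end{enumerate}
\end{theorem}

\begin{proof}
The transition relation of a regular system is decidable, uniformly in the
system, and by Proposition~\ref{prop:regular}(1) the same holds for grammars. So
being a bisimulation is an arithmetical property of a set of pairs, and
bisimilarity is $\Sigma^1_1$.

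For hardness, take the program from Lemma~\ref{lem:program} and the corresponding
extension of $\mathcal{S}_M$. This is a regular system by Lemma~\ref{lem:regular},
and $O$ is its only unnormed variable. By Proposition~\ref{prop:run},
\[
n\in T\qquad\text{iff}\qquad P_{s_0}\,\num{3^n}\ \sim\ Q_{s_0}\,\num{3^n},
\]
and $\num{3^n}$ is computable from $n$. This proves~(1), and~(2) follows by
Proposition~\ref{prop:regular}(2).
\end{proof}

Let us record what becomes of the two tools of the guarded theory, finite bases
and finite approximants. The approximants of bisimilarity are indexed by ordinals:
$\sim_0$ relates all processes, $\sim_{\xi+1}$ relates those whose transitions can
be matched within $\sim_\xi$, and intersections are taken at limits. For guarded
grammars, $\sim$ coincides with $\sim_\omega$, and it is a finitely generated
congruence~\cite{CHS95}.

\begin{corollary}
For the grammar of Theorem~\ref{thm:main}(2), bisimilarity is not a finitely
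generated congruence, and it differs from $\sim_\xi$ for every computable
ordinal~$\xi$. No proof system with a recursively enumerable set of theorems is
sound and complete for bisimilarity of its processes, or for non-bisimilarity.
\end{corollary}

\begin{proof}
A finitely generated congruence on $V^*$ is recursively enumerable. Since
$\sim_{\xi+1}$ is obtained from $\sim_\xi$ by a fixed arithmetical operator,
effective transfinite recursion shows that $\sim_\xi$ is hyperarithmetical for
computable $\xi$. So the failure of any of the claims would make $\sim$
hyperarithmetical, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and Further Work}\label{sec:conc}

Guardedness is essential for the decidability of bisimilarity on context-free
processes. Without it, the problem stays decidable as long as all variables can
terminate, and it becomes $\Sigma^1_1$-complete as soon as the processes may
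contain one variable that cannot. The role of this variable is to discard the
stack. Together with left recursion, it lets a process jump to any member of a
regular set, which is how wrong guesses are made harmless and how the arguments of
letters are checked.

We have not determined the exact complexity of the normed case. It is
\textsc{PSpace}-hard, since equivalence of finite automata is the special case in
which two variables have regular sets of successors over distinguishable
variables of norm one, and we have shown an exponential space upper bound. Nor does
our construction settle whether a given unguarded process is bisimilar to some
finite-state process, because the processes we compare are infinite-state in any
case. Finally, the proof of Theorem~\ref{thm:faithful} uses the colouring only
through parity and Lemma~\ref{lem:colour}. It would be interesting to know which
structures other than the integers with affine maps can be represented in this
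way.

\end{document}
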